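\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=red]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title[A short proof for generalized Benjamin-Ono]{A short proof of low regularity well-posedness for periodic generalized Benjamin-Ono equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kim and Schippa proved that the periodic Benjamin-Ono equations with a power nonlinearity of degree at least four have local solutions with a priori bounds in $H^{s}$, $s>1/2$, and are locally well-posed for $s\geq3/4$. We derive both results from one integration by parts in time and two multilinear inequalities for sequences. The argument needs no gauge transform and no space-time function spaces, and it gives unconditional uniqueness as well. An additional elementary argument recovers their theorem on the quartic equation, including global existence for small data.
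\end{abstract}

\maketitle

\section{Introduction}

This article concerns the Cauchy problem for the \emph{generalized Benjamin-Ono equation} on the circle $\T=\R/(2\pi\Z)$,
\begin{equation}
\left\{ \begin{array}{cl}
\partial_{t}u+\mathcal{H}\partial_{xx}u & =\mu\,\partial_{x}(u^{k}),\\
u(0) & =u_{0}\in H^{s}(\T,\R).
\end{array}\right.\label{eq:gBO}
\end{equation}
Here $k\geq4$ is an integer, $\mu=\pm1$, and $\mathcal{H}$ is the Fourier multiplier with symbol $-i\sgn\xi$. Solutions are real-valued and are understood as distributions. We call \eqref{eq:gBO} \emph{locally well-posed} in $H^{s}$ if there is a continuous function $T(R)>0$ with the following property. Smooth data in the $H^{s}$-ball of radius $R$ have smooth solutions on $[0,T(R)]$, and the solution map extends continuously from this ball to $C([0,T(R)],H^{s})$. Smooth solutions conserve the mass and the energy,
\begin{equation}
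\int_{\T}u^{2}\,dx\qquad\text{and}\qquad\int_{\T}\Big(\frac{u\mathcal{H}\partial_{x}u}{2}-\frac{\mu u^{k+1}}{k+1}\Big)dx.\label{eq:conserved}
\end{equation}

The main difficulty in \eqref{eq:gBO} is the derivative in the nonlinearity. On the real line, Tao \cite{Tao} handled it for $k=2$ by a gauge transform, and Vento \cite{Vento} reached the scaling critical regularity for $k\geq5$. On the circle, gauge transforms gave well-posedness in $L^{2}$ for $k=2$ (Molinet \cite{Molinet}), in $H^{1/2}$ for $k=3$ (Guo--Lin--Molinet \cite{GLM}), and in $H^{1}$ for $k\geq4$ (Molinet--Ribaud \cite{MR}).

Kim--Schippa \cite{KS} went below $H^{1}$ for $k\geq4$. They combined modified energies with short-time $U^{2}$-/$V^{2}$-spaces, rescaling to large tori, and the Bona--Smith argument. Molinet--Tanaka \cite{MT1,MT2} then gave a more direct proof of well-posedness for $s\geq3/4$. It applies to a large class of equations and includes unconditional uniqueness. It is based on the Bourgain space $X^{s-1,1}$, as in Molinet--Vento \cite{MV}, and on refined Strichartz estimates. We give new proofs of the three theorems of \cite{KS}.

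\begin{thm}[Existence and a priori bounds]
\label{thm:existence}Let $k\geq4$, $s>1/2$, and $R>0$. There is $T=T(R)>0$ such that every $u_{0}$ with $\|u_{0}\|_{H^{s}}\leq R$ has a solution $u\in C([0,T],H^{s})$ of \eqref{eq:gBO} with
\[
\sup_{t\in[0,T]}\|u(t)\|_{H^{s}}\lesssim_{R}\|u_{0}\|_{H^{s}}.
\]
\end{thm}

\begin{thm}[The quartic equation]
\label{thm:quartic}Let $k=4$ and $s>1/2$. Then the conclusion of Theorem \ref{thm:existence} holds for all $u_{0}\in H^{s}$ with $\|u_{0}\|_{H^{1/2}}\leq R$. If $R$ is small enough, such data have global solutions $u\in C(\R,H^{s})$.
\end{thm}

\begin{thm}[Local well-posedness]
\label{thm:lwp}For $k\geq4$ and $s\geq3/4$, the problem \eqref{eq:gBO} is locally well-posed in $H^{s}$. The solution is unique in $L^{\infty}([0,T],H^{s})$.
\end{thm}

The last sentence of Theorem \ref{thm:lwp} was first proved in \cite{MT1}.

\medskip
\emph{Comments on the proofs.}

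\emph{1. One normal form is enough.} The time derivative of a Sobolev norm is a multilinear form with some symbol $A$. Let $\Omega$ be the resonance function and $\nu$ the size of the largest frequency. We integrate by parts in time, but divide by $\nu-i\Omega$ in place of $-i\Omega$. This leaves an error of the original degree, and an error in which one factor $u$ is replaced by $\partial_{x}(u^{k})$. We never expand $u^{k}$: for $s>1/2$ it obeys the same Sobolev bounds as $u$. Both errors are then controlled by the single positive kernel
\begin{equation}
\frac{\nu|A|}{\nu+|\Omega|}.\label{eq:kernel}
\end{equation}
What remains is an inequality for sequences, in which time does not appear and the regularity of symbols plays no role. The procedure also gains a factor $T^{1/2}$, so large data need no rescaling.

\emph{2. The range $s>1/2$.} For the $H^{s}$-norm of a solution, a convexity argument gives $|A|\lesssim\nu^{2s-1}(|\Omega|+|\xi_{4}\xi_{5}|)$, where $\xi_{4},\xi_{5}$ are the fourth and fifth largest frequencies. This is a pointwise version of the smooth decomposition $A=b\Omega+c$ of \cite{KS}, which builds on Koch--Tataru \cite{KTa}. The Cauchy--Schwarz inequality and a count of lattice points then bound \eqref{eq:kernel}.

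\emph{3. The range $s\geq3/4$.} We measure differences of solutions in $H^{-1/2}$, the space that Ifrim--Tataru \cite{IT} used for the linearized Benjamin-Ono equation. The symbol is then $\sgn\xi_{1}+\sgn\xi_{2}$, and only two cases have to be considered. Continuity in $H^{s}$ follows from weighted a priori bounds, a variant of the frequency envelopes in \cite{KTz,Tao,MT1}.

\emph{4. The quartic equation.} Since $H^{1/2}$ is not an algebra, the argument above would lose logarithms in Theorem \ref{thm:quartic}. For this theorem alone we work on time intervals whose length depends on the frequency, as in \cite{KTz,IKT,KS}. Duhamel's formula takes the place of the function spaces of \cite{KS}.

\medskip
Integration by parts in time as a substitute for Fourier restriction spaces was developed by Babin--Ilyin--Titi \cite{BIT}, Guo--Kwon--Oh \cite{GKO}, and Kishimoto \cite{Kishimoto}. The last work iterates it infinitely often and reduces uniqueness to inequalities for sequences. Correia--Oliveira--Silva \cite{COS} give a related reduction for estimates in Bourgain spaces. The threshold $|\Omega|\sim\nu$ in \eqref{eq:kernel} is the one behind both the short time scale of \cite{KS} and the space $X^{s-1,1}$ of \cite{MV,MT1}. Our observation is that, with this threshold, the normal form for the energy closes after one step.

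\textit{Outline of the paper.} Section \ref{sec:notations} contains the normal form and the counting estimates. Section \ref{sec:main} deduces the theorems from three energy estimates. These are proved in Section \ref{sec:energy} for solutions, in Section \ref{sec:differences} for differences, and in Section \ref{sec:quartic} for the quartic equation. Theorems \ref{thm:existence} and \ref{thm:lwp} do not depend on Section \ref{sec:quartic}. No result of the works cited above is used in the proofs. Implicit constants may depend on $k$ and on the Sobolev exponents.

\section{\label{sec:notations}Notations, normal form, and counting estimates}

\subsection{Fourier analysis on $\T$}

We normalize $dx$ to have total mass one, and put $\br{\xi}=1+|\xi|$. For an even weight $m\geq0$ let $\|f\|_{m}^{2}=\sum_{\xi\in\Z}m(\xi)|\hat{f}(\xi)|^{2}$. The $H^{s}$-norm corresponds to $m=\br{\xi}^{2s}$. We set
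\[
\cL=\partial_{t}+\mathcal{H}\partial_{xx},\qquad\omega(\xi)=\xi|\xi|,\qquad\text{so that}\qquad\widehat{\cL z}=(\partial_{t}+i\omega)\hat{z}.
\]
Throughout, $n=k+1\geq5$ and $\Gamma=\{\xi\in\Z^{n}:\xi_{1}+\dots+\xi_{n}=0\}$. The letters $\phi,\psi$ denote odd $C^{1}$-functions on $\R$ with locally Lipschitz derivative. On $\Gamma$ we define
\[
A_{\phi}=\sum_{j=1}^{n}\phi(\xi_{j}),\qquad\Omega=A_{\omega},\qquad\nu=\max_{j}\br{\xi_{j}}.
\]
Note that $|\Omega|\leq n\nu^{2}$. For a function $A$ on $\Gamma$ let
\[
\Lambda_{A}(f_{1},\dots,f_{n})=\sum_{\Gamma}A\prod_{j}\hat{f}_{j}(\xi_{j}),\qquad W_{A}(f_{1},\dots,f_{n})=\sum_{\Gamma}\frac{\nu|A|}{\nu+|\Omega|}\prod_{j}|\hat{f}_{j}(\xi_{j})|.
\]
We often use that $\|\hat{f}\|_{\ell^{1}}\lesssim\|f\|_{H^{s}}$ for $s>1/2$, together with Young's inequality
\begin{equation}
\sum_{\Gamma}\prod_{j}|g_{j}(\xi_{j})|\leq\|g_{1}\|_{\ell^{2}}\|g_{2}\|_{\ell^{2}}\prod_{j\geq3}\|g_{j}\|_{\ell^{1}}.\label{eq:young}
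\end{equation}

For $\sigma>1/2$ and $Q\geq1$ we consider the weights
\[
m_{\sigma,Q}(\xi)=\br{\xi}^{2\sigma}\,\frac{1+|\xi|}{Q+|\xi|}.
\]
We have $m_{\sigma,Q}\leq m_{\sigma,1}=\br{\xi}^{2\sigma}$, and $m_{\sigma,Q}\geq\frac{1}{2}\br{\xi}^{2\sigma}$ for $|\xi|\geq Q$. If $f\in H^{\sigma}$, then $\|f\|_{m_{\sigma,Q}}\to0$ as $Q\to\infty$. For $m=m_{\sigma,Q}$, the quotient $m(\xi)/\br{\xi}$ is nondecreasing in $|\xi|$, and
\begin{equation}
m(2\xi)\lesssim m(\xi),\qquad|(\xi m(\xi))''|\lesssim m(\xi)/\br{\xi}\label{eq:weight}
\end{equation}
uniformly in $Q$. In particular $m(\xi_{1}+\dots+\xi_{k})\lesssim\max_{j}m(\xi_{j})$, and Young's inequality gives
\begin{equation}
\|f^{k}\|_{m}\lesssim\|f\|_{m}\|f\|_{H^{s}}^{k-1},\qquad s>1/2.\label{eq:product}
\end{equation}

\subsection{Truncated solutions}

Let $P_{J}$ be the sharp projection to the frequencies $|\xi|\leq J$. A \emph{truncated solution} is a real-valued solution of
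\[
\cL u=\mu\,\partial_{x}P_{J}(u^{k}),\qquad u=P_{J}u,\qquad u(0)=P_{J}u_{0}.
\]
This ordinary differential equation conserves both quantities in \eqref{eq:conserved}, so its solutions are global. All our bounds will be uniform in $J$. If $m$ is even and $\phi(\xi)=\xi m(\xi)$, symmetrization gives
\begin{equation}
\frac{d}{dt}\|u\|_{m}^{2}=2i\mu\sum_{\xi}\phi(\xi)\widehat{u^{k}}(\xi)\hat{u}(-\xi)=-\frac{2i\mu}{n}\Lambda_{A_{\phi}}(u,\dots,u).\label{eq:energy-identity}
\end{equation}

\subsection{The normal form}

\begin{lem}[Integration by parts in time]
\label{lem:normal-form}Let $0<T\leq1$ and let $A$ be bounded. Suppose that $z_{j},F_{j}\in C([0,T],H^{r})$ for some $r>1/2$, and that $\cL z_{j}=\partial_{x}F_{j}$. Then, with $z=(z_{1},\dots,z_{n})$,
\[
\Big|\int_{0}^{T}\Lambda_{A}(z)\,dt\Big|\lesssim T^{1/2}\sup_{[0,T]}\Big(W_{A}(z)+\sum_{j=1}^{n}W_{A}(z_{1},\dots,F_{j},\dots,z_{n})\Big).
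\]
The constant depends only on $n$.
\end{lem}

Truncated solutions have finitely many frequencies, so for them $A$ need not be bounded.

\begin{proof}
Let $K=T^{-1/2}$ and
\[
B=\mathbf{1}_{\nu>K}\frac{A}{\nu-i\Omega},\qquad D=\nu B+\mathbf{1}_{\nu\leq K}A,\qquad\text{so that}\qquad A=-i\Omega B+D.
\]
The product rule, applied to each term of the sum, gives
\begin{equation}
\int_{0}^{T}\Lambda_{-i\Omega B}(z)\,dt=\Lambda_{B}(z)\Big|_{0}^{T}-\sum_{j}\int_{0}^{T}\Lambda_{B}(z_{1},\dots,\cL z_{j},\dots,z_{n})\,dt.\label{eq:by-parts}
\end{equation}
All sums converge absolutely, because $B$, $\Omega B$, and $\xi_{j}B$ are bounded. Let $w$ be the kernel \eqref{eq:kernel}. Then $\nu|B|\lesssim w$, and hence $|B|\lesssim w/K$ and $|\xi_{j}B|\lesssim w$. Since $|A|\lesssim\nu w$, we also have $|D|\lesssim Kw$. The boundary term, the terms with $F_{j}$, and $\int_{0}^{T}\Lambda_{D}(z)\,dt$ therefore carry the factors $K^{-1}$, $T$, and $KT$. Each of these is at most $T^{1/2}$.
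\end{proof}

\subsection{Counting estimates}

\begin{lem}[Pairs and triples]
\label{lem:counting}Let $N\geq1$, $c\in\Z$, and let $Y$ be an interval of length $N$.
\begin{enumerate}
\item For $\theta>0$, there are at most $1+1/(2\theta)$ pairs of integers with $x+y=c$, $|x|-|y|\geq\theta N$, and $\omega(x)+\omega(y)\in Y$.
\item There are $O(N\log2N)$ triples of integers in $[-2N,2N]$ with $x+y+z=c$ and $\omega(x)+\omega(y)+\omega(z)\in Y$. Only $O(N)$ of them satisfy $x,y,z\geq0$ or $x,y,z\leq0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The function $\omega(x)+\omega(c-x)$ has the monotone derivative $2(|x|-|c-x|)$. Hence $x$ lies in one interval on which this derivative is at least $2\theta N$.

(2) Suppose that the signs agree. We have $x^{2}+y^{2}+z^{2}=c^{2}/3+r^{2}$, where $r\lesssim N$ is the distance to $(c/3,c/3,c/3)$. So the triples are lattice points in a planar annulus or disc with area at most $\pi N$ and perimeter $O(N)$. There are $O(N)$ of these. Otherwise we may assume by symmetry that $x,z\geq0\geq y$. Then
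\[
\omega(x)+\omega(y)+\omega(z)=c^{2}-2pq,\qquad p=x+y,\quad q=y+z.
\]
The integers $p,q=O(N)$ determine the triple. For $p=0$ there are $O(N)$ values of $q$, and for $p\neq0$ at most $1+N/|p|$. It remains to sum over $p$.
\end{proof}

\section{\label{sec:main}Proof of main results}

We now prove the theorems, assuming Propositions \ref{prop:energy}, \ref{prop:differences}, and \ref{prop:quartic}. Let $u^{J}$ be the truncated solutions associated with $u_{0}$.

\medskip
\emph{A priori estimates and existence in $H^{s}$, $s>1/2$}:

Let $\|u_{0}\|_{H^{s}}\leq R$ and $X(T)=\sup_{[0,T]}\|u^{J}\|_{H^{s}}$. As long as $X(T)\leq2R$ and $T\leq1$, Proposition \ref{prop:energy} with $m=m_{s,1}$ gives
\[
X(T)^{2}\leq\|u_{0}\|_{H^{s}}^{2}+CT^{1/2}(1+2R)^{2k-2}X(T)^{2}.
\]
Take $T=T(R)=c(1+R)^{4-4k}$ with $c$ small. By continuity of $X$,
\begin{equation}
\sup_{[0,T]}\|u^{J}\|_{H^{s}}\leq\sqrt{2}\,\|u_{0}\|_{H^{s}}.\label{eq:a-priori}
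\end{equation}

Now let $[0,T]$ be any interval on which the $u^{J}$ are uniformly bounded in $H^{s}$, and let $\sigma\geq s$. Applying Proposition \ref{prop:energy} on finitely many short subintervals, we obtain
\begin{equation}
\sup_{[0,T]}\|u^{J}\|_{m_{\sigma,Q}}\leq C\|u_{0}\|_{m_{\sigma,Q}}.\label{eq:weighted}
\end{equation}
Here $C$ depends on $\sigma$, $T$, and the $H^{s}$-bound, but not on $Q$ or $J$. For $\sigma=s$ this shows that $(1-P_{Q})u^{J}\to0$ in $C([0,T],H^{s})$ as $Q\to\infty$, uniformly in $J$. Moreover, $\partial_{t}u^{J}$ is bounded in $H^{s-2}$. By the Arzel\`a--Ascoli theorem, a subsequence converges in $C([0,T],H^{s})$. Since $H^{s}$ is an algebra, the limit solves \eqref{eq:gBO}. By Fatou's lemma it inherits the bounds of the $u^{J}$. This proves Theorem \ref{thm:existence}.

\medskip
\emph{Uniqueness and continuous dependence in $H^{s}$, $s\geq3/4$}:

Uniqueness follows from Proposition \ref{prop:differences}. By \eqref{eq:weighted} with $Q=1$, smooth data have smooth solutions on $[0,T(R)]$. Let $u_{0,j}\to u_{0}$ in the $H^{s}$-ball of radius $R$, and let $u_{j},u$ be the solutions. Splitting at frequency $Q$, we have
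\[
\|u_{j}-u\|_{H^{s}}\lesssim Q^{s+1/2}\|u_{j}-u\|_{H^{-1/2}}+\|u_{j}\|_{m_{s,Q}}+\|u\|_{m_{s,Q}}.
\]
Proposition \ref{prop:differences} and \eqref{eq:weighted} give
\[
\limsup_{j\to\infty}\sup_{[0,T(R)]}\|u_{j}-u\|_{H^{s}}\lesssim_{R}\|u_{0}\|_{m_{s,Q}}.
\]
Letting $Q\to\infty$ proves Theorem \ref{thm:lwp}.

\medskip
\emph{Local and global existence in the quartic case}:

Let $k=4$, $\|u_{0}\|_{H^{1/2}}\leq R$, and $u=u^{J}$. The conservation laws give
\[
\|u(t)\|_{H^{1/2}}^{2}=\|u(0)\|_{H^{1/2}}^{2}+\frac{2\mu}{5}\int_{\T}\big(u(t)^{5}-u(0)^{5}\big)dx.
\]
Suppose that $\|u\|_{H^{1/2}}\leq2R$ on $[0,t]$. Since $H^{1/2}\subset L^{8}$, the integral is bounded by $CR^{4}\|u(t)-u(0)\|_{L^{2}}$, and in particular by $CR^{5}$. The equation gives $\|u(t)-u(0)\|_{H^{-3/2}}\lesssim_{R}t$, so $\|u(t)-u(0)\|_{L^{2}}\lesssim_{R}t^{1/4}$ by interpolation. By continuity, the bound $\|u\|_{H^{1/2}}\leq2R$ therefore holds up to a time that depends only on $R$. If $R$ is small, it holds for all $t\geq0$.

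Proposition \ref{prop:quartic} now gives $\sup_{[0,T]}\|u^{J}\|_{H^{s}}\lesssim_{R}\|u_{0}\|_{H^{s}}$ with $T=T(R)$, and the compactness argument above yields a solution. For small $R$ we iterate the proposition and obtain $\|u^{J}(t)\|_{H^{s}}\lesssim e^{Ct}\|u_{0}\|_{H^{s}}$ for all $t\geq0$. A diagonal subsequence then converges on every $[0,T]$. Negative times are covered by the symmetry $(t,x)\mapsto(-t,-x)$. This proves Theorem \ref{thm:quartic}.

\section{\label{sec:energy}Energy estimates}

\begin{prop}[Energy estimate for solutions]
\label{prop:energy}Let $1/2<s\leq\sigma$, $m=m_{\sigma,Q}$, and $0<T\leq1$. If $u$ is a truncated solution with $\|u\|_{H^{s}}\leq R$ on $[0,T]$, then
\[
\sup_{[0,T]}\|u\|_{m}^{2}\leq\|u(0)\|_{m}^{2}+CT^{1/2}(1+R)^{2k-2}\sup_{[0,T]}\|u\|_{m}^{2},
\]
where $C$ depends only on $k$, $s$, and $\sigma$.
\end{prop}

\subsection{Pointwise bound for $A_{\phi}$}

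The first part of the next lemma is a case of Karamata's inequality.

\begin{lem}[Comparison with the resonance function]
\label{lem:symbol}\leavevmode
\begin{enumerate}
\item If $\xi_{1}+\dots+\xi_{4}=0$ and $|\phi''|\leq1$ on $[0,\max|\xi_{j}|]$, then
\[
\Big|\sum_{j=1}^{4}\phi(\xi_{j})\Big|\leq\frac{1}{2}\Big|\sum_{j=1}^{4}\omega(\xi_{j})\Big|.
\]
\item If $\xi\in\Gamma$, $|\xi_{1}|\geq\dots\geq|\xi_{n}|$, and $|\phi''|\leq1$ on $[-n|\xi_{1}|,n|\xi_{1}|]$, then
\[
|A_{\phi}|\lesssim|\Omega|+|\xi_{4}\xi_{5}|.
\]
\end{enumerate}
\end{lem}

\begin{proof}
For $\psi\in\{\phi,\omega\}$ consider the second difference
\[
\begin{split}\Delta_{\psi}(p;a,b) & =\psi(p+a+b)-\psi(p+a)-\psi(p+b)+\psi(p)\\
 & =\int_{0}^{a}\int_{0}^{b}\psi''(p+x+y)\,dy\,dx.
\end{split}
\]

(1) By symmetry we may assume that $\xi_{1}=\max|\xi_{j}|$ and $\xi_{2}\geq\xi_{3}\geq\xi_{4}$. Then
\[
\sum_{j=1}^{4}\psi(\xi_{j})=\begin{cases}
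\Delta_{\psi}(\xi_{2};\xi_{1}+\xi_{3},\xi_{1}+\xi_{4}) & \text{if }\xi_{2}>0,\\
\Delta_{\psi}(0;|\xi_{2}|,|\xi_{3}|)+\Delta_{\psi}(0;|\xi_{2}|+|\xi_{3}|,|\xi_{4}|) & \text{if }\xi_{2}\leq0.
\end{cases}
\]
All arguments of $\Delta_{\psi}$ are nonnegative. So the sum is the integral of $\psi''$ against a positive measure on $[0,\xi_{1}]$ that does not depend on $\psi$. On this interval $|\phi''|\leq1=\omega''/2$ almost everywhere.

(2) Taking $p=0$ gives, for real $a,b$,
\begin{equation}
|\psi(a)+\psi(b)-\psi(a+b)|\leq|ab|\sup_{|x|\leq|a|+|b|}|\psi''(x)|.\label{eq:merge}
\end{equation}
Let $\eta=\xi_{4}+\dots+\xi_{n}$. Applying \eqref{eq:merge} $n-4$ times, we find
\[
A_{\psi}=\psi(\xi_{1})+\psi(\xi_{2})+\psi(\xi_{3})+\psi(\eta)+O(|\xi_{4}\xi_{5}|)
\]
for both choices of $\psi$. Now use (1) for $(\xi_{1},\xi_{2},\xi_{3},\eta)$.
\end{proof}

\subsection{The multilinear estimate}

\begin{lem}[Estimate of $W_{A_{\phi}}$]
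\label{lem:multilinear}Let $s>1/2$, $m=m_{\sigma,Q}$, and $\phi(\xi)=\xi m(\xi)$. Then, uniformly in $Q$,
\[
W_{A_{\phi}}(f_{1},\dots,f_{n})\lesssim\sum_{i\neq j}\|f_{i}\|_{m}\|f_{j}\|_{m}\prod_{l\neq i,j}\|f_{l}\|_{H^{s}}.
\]
\end{lem}

\begin{proof}
We may assume that $s\leq2/3$. By symmetry we restrict all sums to $|\xi_{1}|\geq\dots\geq|\xi_{n}|$. Then $|\xi_{1}|\leq k|\xi_{2}|$. By \eqref{eq:weight} and Lemma \ref{lem:symbol},
\[
\nu|A_{\phi}|\lesssim m(\xi_{1})^{1/2}m(\xi_{2})^{1/2}\big(|\Omega|+|\xi_{4}\xi_{5}|\big).
\]
The term with $|\Omega|$ is handled by \eqref{eq:young}.

For the other term, let $g_{j}=m^{1/2}|\hat{f}_{j}|$ for $j\leq2$ and $g_{j}=\br{\cdot}^{s}|\hat{f}_{j}|$ for $j\geq3$. We normalize $\|g_{j}\|_{\ell^{2}}=1$ and abbreviate $g_{j}(\xi_{j})$ by $g_{j}$. The ordering gives
\[
|\xi_{4}\xi_{5}|\big(\br{\xi_{3}}\br{\xi_{4}}\br{\xi_{5}}\big)^{-s}\leq\nu^{2-3s}.
\]
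For $N\in2^{\N_{0}}$ and $l\in\Z$, let $E_{N,l}$ be the set where $N\leq\nu<2N$ and $lN\leq\Omega<(l+1)N$. It is empty unless $|l|\lesssim N$. We have to bound
\begin{equation}
\sum_{N}\sum_{|l|\lesssim N}\frac{N^{2-3s}}{N\br{l}}S_{N,l},\qquad\text{where}\quad S_{N,l}=\sum_{E_{N,l}}g_{1}\cdots g_{5}\prod_{j\geq6}\br{\xi_{j}}^{-s}g_{j}.\label{eq:windows}
\end{equation}
We claim that $S_{N,l}\lesssim N^{1/2}\log2N$. Granting this, \eqref{eq:windows} is bounded by a multiple of $\sum_{N}N^{3/2-3s}(\log2N)^{2}$, which is finite because $s>1/2$.

We use the Cauchy--Schwarz inequality in the following form. If $E\subset X\times X'$ has at most $\alpha$ points in each row and at most $\beta$ in each column, then $\sum_{E}|F(x)G(x')|\leq(\alpha\beta)^{1/2}\|F\|_{\ell^{2}}\|G\|_{\ell^{2}}$.

\textbf{Case A:} $|\xi_{5}|\leq\frac{9}{10}|\xi_{1}|$ and $\xi_{1}\neq0$. Then $|\xi_{1}|-|\xi_{5}|\geq N/20$. Fix $\xi_{j}$ for $j\geq6$, and group the other variables as $(\xi_{1},\xi_{5})$ and $(\xi_{2},\xi_{3},\xi_{4})$. Lemma \ref{lem:counting} gives $\alpha\beta\lesssim N\log2N$. We then sum over the fixed variables, using $\|\br{\cdot}^{-s}g_{j}\|_{\ell^{1}}\lesssim1$.

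\textbf{Case B:} $|\xi_{5}|>\frac{9}{10}|\xi_{1}|$. Three of $\xi_{1},\dots,\xi_{5}$ have the same sign, so $|\xi_{1}+\dots+\xi_{5}|\geq\frac{7}{10}|\xi_{1}|$. Hence $n\geq6$ and $\br{\xi_{6}}\gtrsim N$. Fix $\xi_{j}$ for $j\geq7$, and group the other variables into two triples. Now $(\alpha\beta)^{1/2}\lesssim N\log2N$, and the factor $\br{\xi_{6}}^{-s}\lesssim N^{-1/2}$ gives the claim.

The remaining point $\xi=0$ contributes at most $1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:energy}]
Integrate \eqref{eq:energy-identity} over $[0,t]$, $t\leq T$. Apply Lemma \ref{lem:normal-form} with $z_{j}=u$ and $F_{j}=F=\mu P_{J}(u^{k})$, and then Lemma \ref{lem:multilinear}. By \eqref{eq:product} we have $\|F\|_{m}\lesssim R^{k-1}\|u\|_{m}$ and $\|F\|_{H^{s}}\lesssim R^{k}$, which gives the result.
\end{proof}

\section{\label{sec:differences}Estimates for differences of solutions}

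\begin{prop}[Lipschitz bound in $H^{-1/2}$]
\label{prop:differences}Let $u_{1},u_{2}$ be solutions of \eqref{eq:gBO} with norm at most $R$ in $L^{\infty}([0,T],H^{3/4})$. Then
\[
\sup_{[0,T]}\|u_{1}-u_{2}\|_{H^{-1/2}}\lesssim_{R,T}\|u_{1}(0)-u_{2}(0)\|_{H^{-1/2}}.
\]
\end{prop}

\begin{lem}[Multilinear estimate for differences]
\label{lem:multilinear-differences}For $A=\sgn\xi_{1}+\sgn\xi_{2}$ we have
\[
W_{A}(f_{1},\dots,f_{n})\lesssim\|f_{1}\|_{H^{-1/2}}\|f_{2}\|_{H^{-1/2}}\prod_{j\geq3}\|f_{j}\|_{H^{3/4}}.
\]
\end{lem}

\begin{proof}
The symbol vanishes if $\xi_{1}\xi_{2}<0$. By symmetry we may therefore restrict to
\[
\xi_{1}\geq\xi_{2}\geq0,\qquad\xi_{3}\leq\xi_{4}\leq\dots\leq\xi_{n}.
\]
Let $P$ be the sum of the positive frequencies. The negative ones sum to $-P$, so $\xi_{3}\leq0$ and $\nu-1\leq P\leq n|\xi_{3}|$. Thus $\br{\xi_{3}}\sim\nu$. With $\kappa=\nu/(\nu+|\Omega|)$, it suffices to show that
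\[
\sum\kappa\,\nu^{-1/4}\br{\xi_{2}}^{1/2}g_{1}g_{2}g_{3}\prod_{j\geq4}\br{\xi_{j}}^{-3/4}g_{j}\lesssim1
\]
for nonnegative $g_{j}=g_{j}(\xi_{j})$ of norm one in $\ell^{2}$.

\textbf{Case A:} $\xi_{4}\geq-\xi_{2}/(4n)$. Then $|\xi_{3}|\geq P-\xi_{2}/4$. Since $P\geq2\xi_{2}$, the squares of the positive frequencies sum to at most $\xi_{2}^{2}+(P-\xi_{2})^{2}\leq P^{2}-P\xi_{2}$. Hence $-\Omega\geq P\xi_{2}/2$ and $\kappa\lesssim\br{\xi_{2}}^{-1}$. It follows that $\kappa\nu^{-1/4}\br{\xi_{2}}^{1/2}\lesssim\br{\xi_{2}}^{-3/4}$. We conclude by \eqref{eq:young}, with $g_{1}$ and $g_{3}$ in $\ell^{2}$.

\textbf{Case B:} $\xi_{4}<-\xi_{2}/(4n)$. Then $\xi_{3}\leq\xi_{4}<0$ and $\br{\xi_{2}}\lesssim\br{\xi_{4}}$. We fix $\xi_{5},\dots,\xi_{n}$, which are summed in $\ell^{1}$ at the end. By the Cauchy--Schwarz inequality,
\[
\sum\kappa\,\nu^{-1/4}\br{\xi_{4}}^{-1/4}g_{1}g_{2}g_{3}g_{4}\leq\Big(\sum\kappa\,\nu^{-1/2}g_{3}^{2}g_{4}^{2}\Big)^{1/2}\Big(\sum\kappa\,\br{\xi_{4}}^{-1/2}g_{1}^{2}g_{2}^{2}\Big)^{1/2}.
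\]
So it is enough to prove
\begin{equation}
\sum_{\xi_{1},\xi_{2}}\kappa\,\nu^{-1/2}\lesssim1\qquad\text{and}\qquad\sum_{\xi_{3},\xi_{4}}\kappa\,\br{\xi_{4}}^{-1/2}\lesssim1,\label{eq:two-sums}
\end{equation}
where in each sum the other pair is fixed.

In both sums the number $N=\br{\xi_{3}+\xi_{4}}\sim\nu$ is constant. The terms are indexed by an integer $d\geq0$, namely $d=\xi_{1}-\xi_{2}$ or $d=\xi_{4}-\xi_{3}$. The two frequencies of a pair have the same sign, so $2|\Omega|=|d^{2}-\tau|$ with $\tau$ independent of $d$. Putting $d_{0}=\max(\tau,0)^{1/2}$, we get $2|\Omega|\geq(d+d_{0})|d-d_{0}|$. Therefore
\[
\sum_{d}\kappa\lesssim\sum_{d}\frac{N}{N+(d-d_{0})^{2}}\lesssim N^{1/2}.
\]
This bounds the first sum in \eqref{eq:two-sums}, and the part of the second where $\br{\xi_{4}}\geq N/4$. In the remaining part $d=N+1-2\br{\xi_{4}}\geq N/2$, and hence
\[
\kappa\,\br{\xi_{4}}^{-1/2}\lesssim\br{d-d_{0}}^{-1}\br{\xi_{4}}^{-1/2}\leq\br{d-d_{0}}^{-3/2}+\br{\xi_{4}}^{-3/2}.
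\]
The right-hand side has a bounded sum.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:differences}]
The equation gives $\partial_{t}u_{i}\in L^{\infty}([0,T],H^{-5/4})$. So $u_{i}\in C([0,T],H^{r})$ for $r<3/4$, and $\|u_{i}(t)\|_{H^{3/4}}\leq R$ for every $t$. The difference $v=u_{1}-u_{2}$ solves
\[
\cL v=\mu\,\partial_{x}(av),\qquad a=\sum_{j=0}^{k-1}u_{1}^{j}u_{2}^{k-1-j}.
\]
Multiplication by $a\in H^{3/4}$ is bounded on $H^{1/2}$, by Young's inequality and $\br{\xi+\eta}^{1/2}\lesssim\br{\eta}^{1/2}+\br{\xi}^{3/4}\br{\eta}^{-1/4}$. By duality, $\|av\|_{H^{-1/2}}\lesssim_{R}\|v\|_{H^{-1/2}}$.

Let $m(0)=1$ and $m(\xi)=|\xi|^{-1}$ for $\xi\neq0$, so that $\|v\|_{m}\sim\|v\|_{H^{-1/2}}$. Then
\[
\frac{d}{dt}\|v\|_{m}^{2}=-i\mu\sum_{\xi_{1},\xi_{2}}(\sgn\xi_{1}+\sgn\xi_{2})\,\hat{v}(\xi_{1})\hat{v}(\xi_{2})\hat{a}(-\xi_{1}-\xi_{2}),
\]
and the sum converges absolutely. Up to the factor $-i\mu$, this is a sum of $k$ forms $\Lambda_{A}(v,v,z_{3},\dots,z_{n})$ with $z_{j}\in\{u_{1},u_{2}\}$. We apply Lemma \ref{lem:normal-form} with $F_{1}=F_{2}=\mu av$ and $F_{j}=\mu z_{j}^{k}$ for $j\geq3$, and then Lemma \ref{lem:multilinear-differences}. For $t\leq\min(1,T)$ this gives
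\[
\sup_{[0,t]}\|v\|_{m}^{2}\leq\|v(0)\|_{m}^{2}+C(R)\,t^{1/2}\sup_{[0,t]}\|v\|_{m}^{2}.
\]
We absorb the last term for small $t=t(R)$ and iterate.
\end{proof}

The proofs of Theorems \ref{thm:existence} and \ref{thm:lwp} are now complete.

\section{\label{sec:quartic}Energy estimates in the quartic case}

\begin{prop}[Control by the $H^{1/2}$-norm]
\label{prop:quartic}Let $k=4$, $s>1/2$, and $R>0$. There is $T_{0}=T_{0}(R,s)\in(0,1]$ such that every truncated solution with $\|u\|_{H^{1/2}}\leq R$ on $[0,T]$, $T\leq T_{0}$, satisfies
\[
\sup_{[0,T]}\|u\|_{H^{s}}\lesssim_{R}\|u(0)\|_{H^{s}}.
\]
\end{prop}

In this section $u$ is such a solution, $T\leq1$, and constants may depend on $R$. The letters $M,N,N_{j},Q$ denote elements of $\rho^{\N_{0}}$, where $\rho=11/10$. We write $f_{N}$ for the part of $f$ with frequencies $N\leq\br{\xi}<\rho N$, and $\ell_{N}=\log2N$. For an interval $I$ and a function $b$ on $\Z^{p}$, let $L_{I}^{2}=L^{2}(I\times\T)$ and
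\[
\|z\|_{I}=\sup_{I}\|z\|_{L^{2}}+\|\cL z\|_{L^{1}(I,L^{2})},\qquad\Pi_{b}(z_{1},\dots,z_{p})=\sum_{\xi\in\Z^{p}}b(\xi)\prod_{j}\hat{z}_{j}(\xi_{j})e^{ix\xi_{j}}.
\]

\subsection{Short-time estimates}

The next lemma is a version of the short-time Strichartz estimates of \cite{BGT,MoyuaVega} that allows bounded symbols. Its proof uses the classical majorant principle for exponential sums in $L^{2}$.

\begin{lem}[Products on short intervals]
\label{lem:short-time}Let $2\leq p\leq4$, $N_{1}\geq\dots\geq N_{p}$, $z_{j}=(z_{j})_{N_{j}}$, $|b|\leq1$, and $|I|\leq1/N_{1}$. Then $\|\Pi_{b}(z_{1},\dots,z_{p})\|_{L_{I}^{2}}\lesssim C\prod_{j}\|z_{j}\|_{I}$ for each of the following values of $C$:
\begin{itemize}
\item[(a)] $C=N_{1}^{-1/2}\prod_{j\geq3}N_{j}^{1/2}$, if $N_{2}\leq\rho^{-2}N_{1}$ or $N_{1}\leq2$;
\item[(b)] $C=N_{1}^{-1/2}N_{2}^{1/3}\prod_{j\geq3}N_{j}^{1/2}$;
\item[(c)] $C=1$, if $p=3$.
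\end{itemize}
\end{lem}

\begin{proof}
Let $N=N_{1}$. By Duhamel's formula, Minkowski's inequality, and a translation in time, we may assume that $\cL z_{j}=0$, $\|z_{j}(0)\|_{L^{2}}=1$, and $I\subset[0,1/N]$. The function $h(t)=(1-N|t|/2)_{+}$ satisfies $h\geq1/2$ on $I$ and $0\leq\hat{h}(\tau)\lesssim N^{-1}\br{\tau/N}^{-2}$. Expanding the square gives
\[
\int h\,\|\Pi_{b}(z_{1},\dots,z_{p})\|_{L^{2}}^{2}\,dt\leq\sum\hat{h}\Big(\sum_{j}\big(\omega(\xi_{j})-\omega(\xi_{j}')\big)\Big)\prod_{j}|\hat{z}_{j}(0,\xi_{j})\hat{z}_{j}(0,\xi_{j}')|,
\]
where the sum is over $\sum\xi_{j}=\sum\xi_{j}'$. Equality holds if $b=1$ and $\hat{z}_{j}(0)\geq0$. It therefore suffices to bound ordinary products of free waves, with all norms taken with respect to $h\,dt\,dx$.

By Schur's test, the right-hand side is $O(Z/N)$. Here $Z$ is the largest number of tuples in the frequency supports with a given sum and with $\sum\omega(\xi_{j})$ in a given interval of length $N$. Under the hypothesis of (a), pairs have $Z\lesssim1$, by Lemma \ref{lem:counting}(1) or trivially if $N\leq2$. Hence $\|z_{1}z_{2}\|_{2}\lesssim N^{-1/2}$. If the frequencies of $z_{j}$ have one sign, Lemma \ref{lem:counting}(2) gives $\|z_{j}^{3}\|_{2}\lesssim1$. Splitting $z_{j}$ according to the sign, we get $\|z_{j}\|_{6}\lesssim1$ in general. Finally, $\|z_{j}\|_{\infty}\lesssim N_{j}^{1/2}$.

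H\"older's inequality now gives (a) and (c). It also gives $\|z_{1}z_{2}\|_{2}\lesssim(\int h)^{1/6}\lesssim N^{-1/6}$, which proves (b) when $N_{2}>\rho^{-2}N_{1}$. Otherwise (b) follows from (a).
\end{proof}

\subsection{Nonlinear estimates}

All intervals below lie in $[0,T]$. We have $\|u_{N}\|_{L^{2}}\lesssim N^{-1/2}$ and $\|\widehat{u_{N}}\|_{\ell^{1}}\lesssim1$. A product of four blocks contributes to $(u^{4})_{N}$ only if its largest block $M$ satisfies $M\geq N/5$. Hence
\[
\|(u^{4})_{N}\|_{L^{2}}\lesssim\sum_{M\geq N/5}M^{-1/2}\ell_{M}^{3}\lesssim N^{-1/2}\ell_{N}^{3},
\]
and so $\|u_{N}\|_{I}\lesssim N^{-1/2}\ell_{N}^{3}$ for $|I|\leq1/N$. We insert this rough bound for the three lower factors in Lemma \ref{lem:short-time}(b). Since $\sum N_{2}^{-1/6}\ell_{N_{2}}^{11}<\infty$, we obtain, for $|I|\leq1/M$,
\begin{equation}
\sum_{N_{4}\leq N_{3}\leq N_{2}\leq M}\ \sup_{|b|\leq1}\|\Pi_{b}(u_{M},u_{N_{2}},u_{N_{3}},u_{N_{4}})\|_{L_{I}^{2}}\lesssim M^{-1/2}\|u_{M}\|_{I}.\label{eq:quartic-product}
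\end{equation}
For a parameter $\delta\in(0,1]$, set
\[
e_{N}=\sup_{[0,T]}\|u_{N}\|_{L^{2}},\qquad a_{N}=\sup_{|I|\leq\delta/N}\|u_{N}\|_{I}.
\]
Only finitely many of these numbers are nonzero.

\begin{lem}[Bounds on short intervals]
\label{lem:nonlinear}There is $\delta=\delta(R,s)$ such that $\sum N^{2s}a_{N}^{2}\lesssim\sum N^{2s}e_{N}^{2}$, and such that for $|I|\leq\delta/N$
\begin{equation}
\|\cL u_{N}\|_{L_{I}^{2}}\lesssim N^{1/2}\sum_{M\geq N/5}a_{M}\lesssim1,\qquad\sum_{M\leq N}M\|u_{M}\|_{I}^{2}\lesssim1.\label{eq:nonlinear}
\end{equation}
\end{lem}

\begin{proof}
For each $M\geq N/5$, divide $I$ into $O(M/N)$ intervals of length at most $\delta/M$ and apply \eqref{eq:quartic-product} on each. This gives
\[
\|(u^{4})_{N}\|_{L_{I}^{2}}\lesssim\sum_{M\geq N/5}(M/N)^{1/2}M^{-1/2}a_{M}.
\]
The first inequality in \eqref{eq:nonlinear} follows, with a constant independent of $\delta$. By H\"older's inequality in time,
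\[
a_{N}\leq e_{N}+C\delta^{1/2}\sum_{M\geq N/5}a_{M}.
\]
The map $(a_{N})\mapsto(\sum_{M\geq N/5}a_{M})$ is bounded for the norms $\|N^{s}a_{N}\|_{\ell^{2}}$ and $\|N^{1/2}a_{N}\|_{\ell^{\infty}}$. For small $\delta$ we can thus absorb the last term in both norms. This proves the first assertion. It also gives $a_{N}\lesssim N^{-1/2}$, and hence the second inequality in \eqref{eq:nonlinear}.

Finally, fix $t_{0}\in I$. For $M\leq N$ we have $|I|\leq\delta/M$, and therefore
\[
\|u_{M}\|_{I}\leq\|u_{M}(t_{0})\|_{L^{2}}+2|I|^{1/2}\|\cL u_{M}\|_{L_{I}^{2}}\lesssim\|u_{M}(t_{0})\|_{L^{2}}+N^{-1/2}.
\]
The last inequality in \eqref{eq:nonlinear} now follows from $\|u(t_{0})\|_{H^{1/2}}\leq R$.
\end{proof}

\subsection{Contribution of one frequency block}

We fix this $\delta$ and put $\alpha_{N}=\sum_{M\geq N/25}a_{M}$. By Young's inequality and Lemma \ref{lem:nonlinear},
\begin{equation}
\sum_{N}N^{2s}\alpha_{N}^{2}\lesssim\sum_{N}N^{2s}e_{N}^{2}.\label{eq:alpha}
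\end{equation}

\begin{lem}[Interactions with largest block $N$]
\label{lem:block}If $|\phi''|\leq1$ on $\R$ and $0\leq t\leq T$, then
\[
\sum_{N=N_{1}\geq\dots\geq N_{5}}\Big|\int_{0}^{t}\Lambda_{A_{\phi}}(u_{N_{1}},\dots,u_{N_{5}})\,dt'\Big|\lesssim T^{1/3}N\alpha_{N}^{2}.
\]
\end{lem}

\begin{proof}
In a nonzero term we have $N_{2}\geq N/5$. Moreover, three of the five frequencies have the same sign, so $3\min|\xi_{j}|\leq2\max|\xi_{j}|$. This gives $3N_{5}\leq2\rho N+1$, and thus
\begin{equation}
N_{5}\leq\rho^{-2}N\qquad\text{or}\qquad N\leq2.\label{eq:separated}
\end{equation}
Call the left-hand side $S$. Since $\sum\xi_{j}=0$, Taylor's formula gives $|A_{\phi}|\lesssim N^{2}$. So $S\lesssim TN^{2}\ell_{N}^{3}\alpha_{N}^{2}$ by \eqref{eq:young}. We shall prove that also
\begin{equation}
S\lesssim(\ell_{N}^{3}+TN)\alpha_{N}^{2}.\label{eq:block-goal}
\end{equation}
The lemma then follows from $\min(TN^{2},1)\leq T^{1/3}N^{2/3}$.

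We merge $\xi_{1}$ and $\xi_{5}$. Let $d_{\psi}=\psi(\xi_{1})+\psi(\xi_{5})-\psi(\xi_{1}+\xi_{5})$. Lemma \ref{lem:symbol}(1), applied to $\xi_{2},\xi_{3},\xi_{4}$ and $\xi_{1}+\xi_{5}=-\xi_{2}-\xi_{3}-\xi_{4}$, gives a function $b=b(\xi_{2},\xi_{3},\xi_{4})$ with $|b|\leq1$ and $A_{\phi}-d_{\phi}=b(\Omega-d_{\omega})$. With \eqref{eq:merge} we obtain
\[
A_{\phi}=b\Omega+(d_{\phi}-bd_{\omega}),\qquad|d_{\phi}|+|d_{\omega}|\lesssim NN_{5}.
\]
Divide $[0,t]$ into $O(1+TN)$ intervals $I$ of length at most $\delta/N$. On each of them put $c_{M}=M^{1/2}\|u_{M}\|_{I}$. By \eqref{eq:nonlinear}, $\sum_{M\leq N}c_{M}^{2}\lesssim1$.

\underline{Contribution of $b\Omega$:} We use \eqref{eq:by-parts} on $[0,t]$ with $B=ib$. By \eqref{eq:young}, the boundary terms sum to $O(\ell_{N}^{3}\alpha_{N}^{2})$. On an interval $I$, the $j$-th integral is at most $\|\cL u_{N_{j}}\|_{L_{I}^{2}}$ times the $L_{I}^{2}$-norm of $\Pi_{b}$ applied to the other four factors. Here $b$ is regarded as a function of their frequencies.

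For $j\leq2$, \eqref{eq:nonlinear} and \eqref{eq:quartic-product} bound the sum over the blocks by a multiple of $N^{1/2}\alpha_{N}\cdot N^{-1/2}\alpha_{N}$. For $j\geq3$, \eqref{eq:nonlinear} and Lemma \ref{lem:short-time}(b) bound each of the $O(\ell_{N}^{3})$ terms by a multiple of $N^{-1/6}\alpha_{N}^{2}$. So each interval contributes $O(\alpha_{N}^{2})$.

\underline{Contribution of $d_{\phi}-bd_{\omega}$:} The variables separate, and the form equals
\[
\int_{\T}\Big(\Pi_{d_{\phi}}(u_{N_{1}},u_{N_{5}})\,u_{N_{2}}u_{N_{3}}u_{N_{4}}-\Pi_{d_{\omega}}(u_{N_{1}},u_{N_{5}})\,\Pi_{b}(u_{N_{2}},u_{N_{3}},u_{N_{4}})\Big)dx.
\]
We apply the Cauchy--Schwarz inequality in $L_{I}^{2}$. By \eqref{eq:separated} and Lemma \ref{lem:short-time}(a), the bilinear factors have norm $O((NN_{5})^{1/2}\alpha_{N}c_{N_{5}})$. For the trilinear factors we use (a) if $N_{3}\leq\rho^{-2}N_{2}$. Otherwise $N_{3}\sim N$, and we use (c). The interval $I$ thus contributes at most a multiple of
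\[
\alpha_{N}^{2}\sum_{N_{5}\leq N_{4}\leq N_{3}\leq N}\bigg(\Big(\frac{N_{5}}{N_{3}}\Big)^{1/2}+\mathbf{1}_{N_{3}\sim N}\Big(\frac{N_{5}}{N_{4}}\Big)^{1/2}\bigg)c_{N_{3}}c_{N_{4}}c_{N_{5}}.
\]
In the first term we use $c_{N_{4}}\lesssim1$, and the sum over $N_{4}$ costs $1+\log(N_{3}/N_{5})$. In the second we use $c_{N_{3}}\lesssim1$. Schur's test then bounds both sums by a multiple of $\sum_{M\leq N}c_{M}^{2}\lesssim1$. Again each interval contributes $O(\alpha_{N}^{2})$, and \eqref{eq:block-goal} follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:quartic}]
Choose $\chi\in C_{c}^{\infty}((1/2,2))$ with $\chi\geq0$ and $\chi=1$ on $[1,\rho]$. Let $m_{Q}(\xi)=\chi(\br{\xi}/Q)$ and $\phi(\xi)=\xi m_{Q}(\xi)$. Then $|\phi''|\lesssim1/Q$, and $A_{\phi}$ vanishes unless the largest block satisfies $N\geq Q/3$. By \eqref{eq:energy-identity}, the symmetry of $A_{\phi}$, and Lemma \ref{lem:block},
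\[
e_{Q}^{2}\leq\|u(0)\|_{m_{Q}}^{2}+CT^{1/3}Q^{-1}\sum_{N\geq Q/3}N\alpha_{N}^{2}.
\]
We multiply by $Q^{2s}$ and sum over $Q$. Since $s>1/2$, we have $\sum_{Q\leq3N}Q^{2s-1}\lesssim N^{2s-1}$. Hence \eqref{eq:alpha} yields
\[
\sum_{Q}Q^{2s}e_{Q}^{2}\lesssim\|u(0)\|_{H^{s}}^{2}+T^{1/3}\sum_{Q}Q^{2s}e_{Q}^{2}.
\]
For $T\leq T_{0}(R,s)$ the last term can be absorbed. This proves the proposition, and with it Theorem \ref{thm:quartic}.
\end{proof}

\end{document}
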